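\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\PW}{PW_\Lambda(A_p)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inprod}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}

\title[The Density Theorem for Variable Bandwidth]
{A Short Proof of the Density Theorem\\ for Variable Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\"ochenig and Klotz modelled functions of variable bandwidth by the
spectral subspaces of $A_pf=-(pf')'$ and proved necessary density
conditions for sampling and interpolation when $p$ is smooth and eventually
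constant. We give a short, self-contained proof of their theorem. An energy
inequality and d'Alembert's formula show that, far from the origin, the
reproducing kernel is close to a translate of one compactly supported
function. The theorem then follows by counting dimensions.

The proof uses no eigenfunction expansion, Liouville transform, scattering
theory, or earlier density theorem. It applies to every spectral set of
finite measure and replaces the smoothness of $p$ by bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

A function with frequencies in $[-\Omega,\Omega]$ has about $\Omega/\pi$
degrees of freedom per unit length. Landau~\cite{La67} made this count
precise: stable sampling needs at least that many points, and interpolation
allows at most that many. Gr\"ochenig and Klotz~\cite{GK17} showed that the
count remains valid for the following spaces, in which the bandwidth changes
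with position.

\begin{defn}
Let $A_pf=-(pf')'$ on $L^2(\br)$, where $p>0$, and let
$\Lambda\subseteq[0,\infty)$ be a Borel set of finite measure. The
\emph{Paley--Wiener space} $\PW$ is the range of the spectral projection
$\chi_\Lambda(A_p)$.
\end{defn}

We assume throughout that $p$ has bounded variation, that $\inf p>0$, and
that $p$ is eventually constant:
\[
 p(x)=p_-\quad (x<-R),\qquad\qquad p(x)=p_+\quad (x>R).
\]
Then $\PW$ has a reproducing kernel, so that $f(y)=\inprod{f,k_y}$ (see
Section~\ref{sec:basic}). Length is measured by
$\mu_p(I)=\int_I p(x)^{-1/2}\,dx$, and the Beurling densities of a set
$X\subseteq\br$ are
\[
 D_p^-(X)=\liminf_{r\to\infty}\inf_{\mu_p(I)=r}\frac{\#(X\cap I)}{r},
 \qquad
 D_p^+(X)=\limsup_{r\to\infty}\sup_{\mu_p(I)=r}\frac{\#(X\cap I)}{r},
\]
where $I$ runs through the closed intervals. We call $X$ \emph{relatively
separated} if $\sup_t\#(X\cap[t,t+1])<\infty$, and we put
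$\Lambda^{1/2}=\{\omega\ge0:\omega^2\in\Lambda\}$.

\begin{thm}[Necessary density conditions]\label{thm:main}
Let $X\subseteq\br$ be relatively separated and let $c>0$.

\textup{(A)} Interpolation: If
$\norm{\sum_{x\in X}a_xk_x}^2\ge c\sum_{x\in X}|a_x|^2$ for all finitely
supported sequences $(a_x)$, then
\[
 D_p^+(X)\le\frac{|\Lambda^{1/2}|}{\pi}.
\]

\textup{(B)} Sampling: If $\sum_{x\in X}|f(x)|^2\ge c\norm f^2$ for all
$f\in\PW$, then
\[
 D_p^-(X)\ge\frac{|\Lambda^{1/2}|}{\pi}.
\]
\end{thm}

This contains the density theorem of \cite[Thms.~1.3, 6.2, 6.3]{GK17}, where
$p$ and $p'$ are locally absolutely continuous. It also covers step functions
$p$, which were treated separately in~\cite{CGK24}. The densities are defined
in \cite{GK17} for separated sets, so the assumption on $X$ is no
restriction. In any case it holds automatically for frames and Riesz
sequences of kernels (Appendix~\ref{app}).

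\medskip
\textbf{Methods.} The proof in \cite{GK17} transforms $A_p$ into a
Schr\"odinger operator, writes the kernel $k_y(x)$ in terms of scattering
solutions, and estimates it case by case according to the positions of $x$
and $y$. We never compute the kernel. Instead we take three steps.

\begin{enumerate}
\item Differentiating an energy shows that
$\norm{\varphi(\sqrt{A_p})f}_\infty\le C\norm{\varphi}_2\norm f_2$. Hence the
rough multiplier $\chi_{\Lambda^{1/2}}$ may be replaced by any function that
is close to it in $L^2$.
\item We replace it by the Fourier transform of a compactly supported
function. Far from the origin, the corresponding kernel is just a translate of
that function, rescaled by $\sqrt{p_\pm}$.
\item Beurling densities ignore bounded sets, so nothing more needs to be
known. A dimension count on each half-line finishes the proof.
\end{enumerate}

\medskip
\textbf{Related work.}

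1. \emph{Other proofs.} The abstract theorem of F\"uhr, Gr\"ochenig, Haimi,
Klotz, and Romero~\cite{FGHKR17} derives density conditions from bounds on
the diagonal of the kernel and two localization properties, which must then
be verified in each example. Celiz, Gr\"ochenig, and Klotz~\cite{CGK24} apply
it to step functions $p$ after computing the spectral measure with transfer
matrices. Gr\"ochenig and Klotz~\cite{GK24} apply it to $\Lambda=[0,\Omega]$
and smooth, slowly oscillating coefficients in any dimension, by means of
elliptic regularity, heat kernel bounds, and limit operators. That paper is
the closest to ours, and the idea of comparing $k_y$, for large $y$, with the
kernel of a constant coefficient operator is taken from it. Its result
neither contains nor is contained in Theorem~\ref{thm:main}.

2. \emph{Energy estimates.} The energy in step (1) is a classical device for
second order equations. For coefficients of bounded variation it was used by
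Burq and Planchon~\cite{BP06} and by Datchev and Shapiro~\cite{DS22} to bound
resolvents, and step (1) is a variant of their estimates. Inequalities of
this form are called Plancherel estimates in~\cite{DOS02}. Step (2) is the
wave equation method of Cheeger, Gromov, and Taylor~\cite{CGT82} in its
simplest case.

3. \emph{Counting.} Step (3) combines the comparison of dimensions of
Ramanathan and Steger~\cite{RS95} with the integration over the diagonal of
the kernel used in \cite{La67,NO12,GK17}.

None of these tools is new. Our contribution is the observation that together
they make the spectral analysis of $A_p$ unnecessary. No result of the above
papers is assumed.

\medskip
\textbf{Organization.} Section~\ref{sec:basic} carries out step (1). In
Section~\ref{sec:landau} we state a localization lemma for the kernel and
deduce Theorem~\ref{thm:main}. The lemma is proved in Section~\ref{sec:loc},
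which completes the argument.

\section{A pointwise bound for Paley--Wiener functions}\label{sec:basic}

We write $\norm{\cdot}$ for the norm of $L^2(\br)$. The operator $A=A_p$ is
the self-adjoint operator of the closed form $\int p|f'|^2$ on $H^1(\br)$,
and its domain is $\{f\in H^1:pf'\in H^1\}$. (It coincides with the maximal
operator used in \cite{GK17}, which is a self-adjoint extension of it by the
limit point criterion; see \cite[Ch.~9]{Te09}.) Put
\[
 T=A^{1/2},\qquad S=\Lambda^{1/2},\qquad d=|S|/\pi .
\]
Then $T$ has domain $H^1$, $\norm{Tf}^2=\int p|f'|^2$, and
$|S|\le1+|\Lambda|<\infty$. We say that $f$ has \emph{spectrum in} $E$ if
$f=\chi_E(T)f$. Thus $\PW$ consists of the functions with spectrum in $S$.
If $f$ has spectrum in $[0,b]$, then
\begin{equation}\label{eq:bern}
 \norm{f'}\le(\inf p)^{-1/2}\,b\,\norm f .
\end{equation}

\begin{lem}[Energy inequality]\label{lem:energy}
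There is a constant $C_0$, depending only on $p$, such that every $f$ with
spectrum in $[a,b]$, $0\le a<b$, satisfies
\[
 |f(y)|^2\le C_0(b-a)\norm f^2\qquad\text{for all }y\in\br .
\]
\end{lem}

\begin{proof}
Since $\log p$ has bounded variation, $p=\alpha/\beta$ with nondecreasing
functions $\alpha,\beta$ that are bounded above and below by positive
constants. The functions $f$ and $pf'$ belong to $H^1$, so the energy
\[
 E=b^2\alpha\,|f|^2+\beta\,|pf'|^2
\]
is integrable. Because $\alpha$ and $\beta$ are nondecreasing and
$\beta p=\alpha$, we have for $y<z$
\[
 E(z)-E(y)\ge\int_y^z\Big(b^2\alpha\,(|f|^2)'+\beta\,(|pf'|^2)'\Big)
 =2\operatorname{Re}\int_y^z\alpha\,\overline{f'}\,(b^2f-Af).
\]
Letting $z\to\infty$ along a sequence on which $E(z)\to0$, we get
\[
 b^2\alpha(y)|f(y)|^2\le E(y)\le2(\sup\alpha)\,\norm{f'}\,\norm{(b^2-A)f}.
\]
Now use \eqref{eq:bern} and
$\norm{(b^2-A)f}\le(b^2-a^2)\norm f\le2b(b-a)\norm f$, and divide by
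$b^2\alpha(y)$.
\end{proof}

\begin{prop}\label{prop:planch}
If $\varphi\in L^2(0,\infty)$ is a bounded Borel function and
$f\in L^2(\br)$, then $\varphi(T)f$ is continuous and
\begin{equation}\label{eq:planch}
 |(\varphi(T)f)(y)|^2\le C_0\norm f^2\int_0^\infty|\varphi(\omega)|^2\,d\omega
 \qquad\text{for all }y\in\br .
\end{equation}
\end{prop}

\begin{proof}
Evaluation at $y$ is bounded on $H^1$, so there is $g\in L^2(\br)$ with
$u(y)=\inprod{(1+T)u,g}$ for all $u\in H^1$. Let $m$ be the spectral measure
of $T$ for the vector $g$, and put $d\nu=(1+\omega)^2\,dm$. If $\varphi$ has
bounded support, the functional
\[
 f\longmapsto(\varphi(T)f)(y)=\inprod{f,(1+T)\overline\varphi(T)g}
\]
has squared norm $\int|\varphi|^2\,d\nu$. For $\varphi=\chi_{[a,b]}$,
Lemma~\ref{lem:energy} therefore gives $\nu([a,b])\le C_0(b-a)$. Hence
$d\nu\le C_0\,d\omega$, which proves \eqref{eq:planch} when $\varphi$ has
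bounded support. In general, the continuous functions
$(\varphi\chi_{[0,n]})(T)f$ converge to $\varphi(T)f$ in $L^2$, and by the
case just proved they also converge uniformly.
\end{proof}

Taking $\varphi=\chi_S$, we obtain the reproducing kernel: for every $y$
there is $k_y\in\PW$ with
\begin{equation}\label{eq:kernel}
 (\chi_S(T)f)(y)=\inprod{f,k_y}\quad\text{for all }f\in L^2(\br),
 \qquad \norm{k_y}^2\le C_0|S| .
\end{equation}

\section{The necessary density conditions}\label{sec:landau}

\subsection{Reduction to a half-line}\label{sec:red}
It suffices to find, for each $\eta>0$, a number $M>R$ such that every
bounded interval $I$ outside $[-M,M]$ satisfies
\begin{align}
 \#(X\cap I)&\le(d+\eta)\,\mu_p(I)+M &&\text{in case (A)},\label{eq:goalA}\\
 \#(X\cap I)&\ge(d-\eta)\,\mu_p(I)-M &&\text{in case (B)}.\label{eq:goalB}
\end{align}
Indeed, deleting $[-M,M]$ from an arbitrary interval leaves at most two such
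intervals, and changes the number of points and the measure by a bounded
amount.

By the reflection $x\mapsto-x$ we need only consider $I\subseteq(M,\infty)$.
Dividing both $p$ and $\Lambda$ by $p_+$ changes neither the space $\PW$ nor
the product of $d$ and $\mu_p(I)$. So we assume from now on that $p_+=1$, and
then $\mu_p(I)=|I|$.

\subsection{The fundamental lemma}
The next statement, proved in Section~\ref{sec:loc}, is all that we need to
know about the kernel beyond \eqref{eq:kernel}.

\begin{lem}[Localization]\label{lem:loc}
For every $\epsilon>0$ there is $r>0$ such that, for all $y>R+r$,
\[
 \big|\,\norm{k_y}^2-d\,\big|\le\epsilon
 \qquad\text{and}\qquad
 \int_{|t-y|>r}|k_y(t)|^2\,dt\le\epsilon^2 .
\]
\end{lem}

Dimensions will be counted as follows. Let $Q$ be the orthogonal projection
onto a finite-dimensional subspace $V\subseteq\PW$ with orthonormal basis
$(e_j)$. Then $\norm{Qk_y}^2=\sum_j|e_j(y)|^2$, and so
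\begin{equation}\label{eq:trace}
 \dim V=\int_\br\norm{Qk_y}^2\,dy .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
In both parts $\epsilon>0$ is small, $r$ is given by Lemma~\ref{lem:loc},
$I\subseteq(R+2r,\infty)$ is a bounded interval, and $n=\#(X\cap I)$.

\begin{proof}[(A) Interpolation]
Let $V=\spann\{k_x:x\in X\cap I\}$. By hypothesis, the map
$(a_x)\mapsto\sum a_xk_x$ from $\mathbb C^n$ onto $V$ has all singular values
at least $\sqrt c$. Hence $\dim V=n$, and the adjoint map has the same lower
bound. Applied to $Qk_y$, this gives
\[
 c\,\norm{Qk_y}^2\le\sum_{x\in X\cap I}|\inprod{k_x,Qk_y}|^2
 =\sum_{x\in X\cap I}|k_x(y)|^2 .
\]
We use this bound in \eqref{eq:trace} when $\dist(y,I)>r$. For the remaining
$y$ we use $\norm{Qk_y}^2\le\norm{k_y}^2$. By Lemma~\ref{lem:loc},
\[
 n\le(d+\epsilon)(|I|+2r)+n\,\epsilon^2/c .
\]
For small $\epsilon$ and large $M$ this implies \eqref{eq:goalA}.
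\end{proof}

\begin{proof}[(B) Sampling]
The hypothesis is inherited by the subspace of functions with spectrum in
$S\cap[0,b]$, and $|S\cap[0,b]|\to|S|$ as $b\to\infty$. We may therefore
assume that $S\subseteq[0,b]$. Every $f\in H^1$ satisfies
\[
 |f(x)|^2\le\int_x^{x+1}\big(|f|^2+2|f||f'|\big),
\]
and the intervals $[x,x+1]$, $x\in X$, overlap at most $N$ times for some
$N$. By \eqref{eq:bern}, the sampling map $f\mapsto f|_X$ is thus bounded from
$\PW$ to $\ell^2(X)$. Moreover, for $y>R+r$, the Cauchy--Schwarz inequality
and Lemma~\ref{lem:loc} give
\begin{equation}\label{eq:tail}
 \sum_{x\in X,\ |x-y|>r+1}|k_y(x)|^2
 \le N\epsilon\big(\norm{k_y}+2\norm{k_y'}\big)\le C_1\epsilon ,
\end{equation}
where $C_1$ is independent of $y$ and $\epsilon$ by \eqref{eq:bern} and
\eqref{eq:kernel}.

By hypothesis, the sampling map has a left inverse $W\colon\ell^2(X)\to\PW$
of norm at most $c^{-1/2}$. Let $V=W\big(\ell^2(X\cap I)\big)$, so that
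$\dim V\le n$. Splitting the samples in $f=W(f|_X)$ into those inside and
outside $I$, we see that
\[
 \dist(f,V)^2\le\frac1c\sum_{x\in X\setminus I}|f(x)|^2
 \qquad\text{for all }f\in\PW .
\]
If $y\in I$ has distance greater than $r+1$ from the endpoints of $I$, then
Lemma~\ref{lem:loc} and \eqref{eq:tail} yield
\[
 \norm{Qk_y}^2=\norm{k_y}^2-\dist(k_y,V)^2\ge d-\epsilon-C_1\epsilon/c .
\]
Integrating over these $y$ and using \eqref{eq:trace}, we obtain, whenever
$|I|>2r+2$,
\[
 n\ge(d-\epsilon-C_1\epsilon/c)\,(|I|-2r-2).
\]
For small $\epsilon$ and large $M$ this implies \eqref{eq:goalB}.
\end{proof}

\section{Localization of the reproducing kernel}\label{sec:loc}

Recall that $p=1$ on $(R,\infty)$.

\begin{lem}[D'Alembert's formula]\label{lem:wave}
If $f$ has bounded spectrum and $y-|t|>R$, then
\[
 \tfrac12\big(f(y+t)+f(y-t)\big)=(\cos(tT)f)(y).
\]
\end{lem}

\begin{proof}
Let $f$ have spectrum in $[0,b]$. On $(R,\infty)$ the function $f$ is smooth,
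with $f^{(2j)}=(-A)^jf$, and Lemma~\ref{lem:energy} gives
$\norm{A^jf}_\infty\le(C_0b)^{1/2}\,b^{2j}\norm f$. The left-hand side is
even in $t$. By Taylor's theorem with a remainder of even order, it equals
\[
 \sum_{j=0}^\infty\frac{t^{2j}}{(2j)!}\,\big((-A)^jf\big)(y).
\]
The series $\sum_j\frac{t^{2j}}{(2j)!}(-A)^jf$ converges uniformly, and its
sum in $L^2$ is $\cos(tT)f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Let $\kappa\in L^2(\br)$ be the real, even function with Fourier transform
$\widehat\kappa=\chi_{S\cup(-S)}$, where
$\widehat h(\omega)=\int h(t)e^{-i\omega t}\,dt$. Then $\norm\kappa^2=d$. Put
\[
 \kappa_r=\kappa\,\chi_{[-r,r]},\qquad
 \varphi(\omega)=\widehat{\kappa_r}(\omega)=\int\kappa_r(t)\cos(\omega t)\,dt .
\]
The function $\varphi$ is bounded, and by Plancherel's theorem
$\int_0^\infty|\chi_S-\varphi|^2=\pi\norm{\kappa-\kappa_r}^2$.

Let $y>R+r$ and let $f$ have spectrum in some interval $[0,b]$. Evaluation at
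$y$ is continuous on the space of such functions, so integrating
Lemma~\ref{lem:wave} against $\kappa_r(t)$ gives
$\inprod{f,\kappa_r(\cdot-y)}=(\varphi(T)f)(y)$. We subtract this from
\eqref{eq:kernel} and apply Proposition~\ref{prop:planch}:
\[
 |\inprod{f,k_y-\kappa_r(\cdot-y)}|^2
 =\big|\big((\chi_S-\varphi)(T)f\big)(y)\big|^2
 \le\pi C_0\norm{\kappa-\kappa_r}^2\norm f^2 .
\]
Functions with bounded spectrum are dense in $L^2(\br)$. Consequently
\[
 \norm{k_y-\kappa_r(\cdot-y)}^2\le\pi C_0\int_{|t|>r}|\kappa(t)|^2\,dt
 \qquad\text{for all }y>R+r .
\]
As $r\to\infty$, the right-hand side tends to $0$ and
$\norm{\kappa_r}^2\to d$. Since $\kappa_r$ vanishes outside $[-r,r]$, both
assertions follow.
\end{proof}

\section{Summary and outlook}

The critical density is determined by the two ends of the line, where $A_p$
has constant coefficients. The rest of $p$ enters the estimates only through
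the constant in Lemma~\ref{lem:energy}. We close with two remarks.

(a) Section~\ref{sec:basic} does not require $p$ to be eventually constant.
To treat asymptotically constant coefficients of bounded variation one would
need an approximate form of Lemma~\ref{lem:wave}. The energy inequality is
one-dimensional, and we make no claim about higher dimensions.

(b) The other main result of \cite{GK17}, a sufficient condition for
sampling, already has a short proof, which we only recall. Let
$\Lambda\subseteq[0,\Omega]$ and let $(x_i)_{i\in\mathbb Z}$ increase from
$-\infty$ to $\infty$ with
$x_{i+1}-x_i\le\delta\inf_{[x_i,x_{i+1}]}\sqrt p$. For $f\in\PW$ let $s(x)$ be
the value of $f$ at the point $x_i$ nearest to $x$. Wirtinger's inequality on
each half of each gap gives
$\norm{f-s}\le\frac\delta\pi\norm{Tf}\le\frac{\delta\sqrt\Omega}\pi\norm f$.
So if $\delta\sqrt\Omega<\pi$, then
$\norm s^2=\sum_i\frac12(x_{i+1}-x_{i-1})|f(x_i)|^2$ is comparable to
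$\norm f^2$. The weights may be dropped when the gaps are bounded above and
below.

\appendix
\section{Separation is automatic}\label{app}

The following lemma is not used in the proof of Theorem~\ref{thm:main}. It
shows that the theorem applies to all frames and Riesz sequences of kernels.
If $|S|=0$, then $\PW=\{0\}$ by \eqref{eq:kernel} and there is nothing to
prove.

\begin{lem}
Let $|S|>0$. If $X$ satisfies the inequality in \textup{(A)}, or if
$\sum_{x\in X}|f(x)|^2\le C\norm f^2$ for all $f\in\PW$, then $X$ is
relatively separated.
\end{lem}

\begin{proof}
For bounded $S$ the map $y\mapsto k_y$ is uniformly continuous, by
\eqref{eq:bern} and $|f(x)-f(y)|\le|x-y|^{1/2}\norm{f'}$. This extends to all
$S$ by truncation and \eqref{eq:planch}. The inequality in (A) gives
$\norm{k_x-k_{x'}}^2\ge2c$ for distinct $x,x'\in X$, so in that case $X$ is
separated.

For the other case we first show that $k_y\ne0$ for every $y$. Let
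$\omega_0>0$ be a density point of $S$, and let $u$ solve
$-(pu')'=\omega_0^2u$ with $u(y)=1$. Outside $[-R,R]$ it is a trigonometric
function, so $u$ and $u'$ are bounded. Put $f_n(x)=u(x)\psi(x/n)$, where
$\psi\in C_c^\infty(\br)$ equals $1$ near $0$. For large $n$ we have
$f_n(y)=1$, $\norm{f_n}=O(n^{1/2})$, and
$\norm{(A-\omega_0^2)f_n}=O(n^{-1/2})$. Since
$|\omega-\omega_0|\le|\omega^2-\omega_0^2|/\omega_0$ for $\omega\ge0$, the
function $g_n=(|T-\omega_0|+1/n)f_n$ has norm $O(n^{-1/2})$. Now
\[
 f_n-\chi_S(T)f_n=\varphi_n(T)g_n,\qquad
 \varphi_n(\omega)=\frac{1-\chi_S(\omega)}{|\omega-\omega_0|+1/n},
\]
and $\int_0^\infty|\varphi_n|^2=o(n)$ because $\omega_0$ is a density point.
By \eqref{eq:planch}, $\inprod{f_n,k_y}\to1$, so $k_y\neq0$.

By Lemma~\ref{lem:loc} and the reductions of Section~\ref{sec:red},
$\norm{k_y}$ has positive limits at $\pm\infty$. Hence
$\gamma=\inf_y\norm{k_y}^2>0$. By uniform continuity there is $\delta>0$ such
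that $|k_y(x)|\ge\frac12\norm{k_y}^2$ whenever $|x-y|\le\delta$. The assumed
upper bound for $f=k_y$ now gives
$\#(X\cap[y-\delta,y+\delta])\le4C/\gamma$ for all $y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP06} N.~Burq and F.~Planchon, \emph{Smoothing and dispersive
estimates for 1D Schr\"odinger equations with BV coefficients and
applications}, J. Funct. Anal. \textbf{236} (2006), 265--298.

\bibitem{CGK24} M.~J. Celiz, K.~Gr\"ochenig, and A.~Klotz, \emph{Spectral
subspaces of Sturm--Liouville operators and variable bandwidth}, J. Math.
Anal. Appl. \textbf{535} (2024), no.~2; arXiv:2304.07811.

\bibitem{CGT82} J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite
propagation speed, kernel estimates for functions of the Laplace operator,
and the geometry of complete Riemannian manifolds}, J. Differential Geom.
\textbf{17} (1982), 15--53.

\bibitem{DS22} K.~Datchev and J.~Shapiro, \emph{Exponential time-decay for a
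one dimensional wave equation with coefficients of bounded variation},
arXiv:2211.00196.

\bibitem{DOS02} X.~T. Duong, E.~M. Ouhabaz, and A.~Sikora,
\emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct.
Anal. \textbf{196} (2002), 443--485.

\bibitem{FGHKR17} H.~F\"uhr, K.~Gr\"ochenig, A.~Haimi, A.~Klotz, and J.~L.
Romero, \emph{Density of sampling and interpolation in reproducing kernel
Hilbert spaces}, J. London Math. Soc. (2) \textbf{96} (2017), 663--686.

\bibitem{GK17} K.~Gr\"ochenig and A.~Klotz, \emph{What is variable
bandwidth?}, Comm. Pure Appl. Math. \textbf{70} (2017), 2039--2083;
arXiv:1512.06663.

\bibitem{GK24} K.~Gr\"ochenig and A.~Klotz, \emph{Necessary density
conditions for sampling and interpolation in spectral subspaces of elliptic
differential operators}, Anal. PDE \textbf{17} (2024), 587--616.

\bibitem{La67} H.~J. Landau, \emph{Necessary density conditions for sampling
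and interpolation of certain entire functions}, Acta Math. \textbf{117}
(1967), 37--52.

\bibitem{NO12} S.~Nitzan and A.~Olevskii, \emph{Revisiting Landau's density
theorems for Paley--Wiener spaces}, C. R. Math. Acad. Sci. Paris \textbf{350}
(2012), 509--512.

\bibitem{RS95} J.~Ramanathan and T.~Steger, \emph{Incompleteness of sparse
coherent states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\bibitem{Te09} G.~Teschl, \emph{Mathematical Methods in Quantum Mechanics},
Grad. Stud. Math. 99, Amer. Math. Soc., Providence, RI, 2009.

\end{thebibliography}

\end{document}
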